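\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cox}[1]{\mathsf{C}_W(#1)}
\newcommand{\std}[1]{\langle #1\rangle}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\mcV}{\mathcal{V}}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\conv}{conv}
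\DeclareMathOperator{\crs}{cr}

\title[Local testability of Coxeter codes]{Local testability of Coxeter codes:\\ The role of the Coxeter number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which Coxeter codes are locally testable, answering a question of Coble and Barg. The deciding parameter is the largest Coxeter number $h$ of a component of the group. Every Coxeter code of order $r\ge1$ can be tested with $h^{O(r)}$ queries, whatever its rank; Reed--Muller codes are the case $h=2$. In types $A$, $B$, and $D$, every test needs $\Omega_r((h/\log^5h)^{\lceil r/2\rceil})$ queries, although the codes are defined by parity checks of bounded weight. A family of Coxeter codes of fixed positive order is testable with a bounded number of queries exactly when its Coxeter numbers are bounded. For the first-order code of the symmetric group on $n$ letters, the query complexity is $n^{1+o(1)}$.
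\end{abstract}

\maketitle

\section{Testing Coxeter Codes}

Membership in the Reed--Muller (RM) code $RM(r,m)$ can be tested by reading only $2^{r+1}$ bits. One checks the parity of a random minimum-weight word of the dual code, and the check fails with probability at least proportional to the distance from the code \cite{AKKLR}, \cite{BKSSZ}. Coble and Barg \cite{CB} extended the RM family from $\ZZ_2^m$ to all finite Coxeter groups. Their codes can also be viewed as the face codes, in the sense of \cite{CLY}, of $W$-permutohedra. Nesting, duality, and multiplication survive the extension \cite{CB}, and Barg, Gashi, and Xu \cite{BGX} have since found the distance and a majority-logic decoder.

Coble and Barg asked whether local testability survives as well, and specifically whether the minimum-weight test still works. We show that this test fails, construct one that works for every Coxeter code, and identify the parameter that controls the number of queries.

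Let $\FF=\FF_2$, let $(W,S)$ be a finite Coxeter system of rank $m=|S|$, and let $\FF W$ be the space of functions $W\to\FF$. A \emph{standard coset} of rank $j$ is a set $w\std J$ with $J\subseteq S$, $|J|=j$. The \emph{Coxeter code} of order $r$ is
$$
\Cox r=\Span\{\one_R\mid R\text{ is a standard coset of rank }m-r\}.
$$
We write $\delta(f,C)$ for the relative Hamming distance from $f$ to a code $C$.

\begin{definition}
A \emph{$q$-query test} for $C$ is a randomized algorithm that reads at most $q$ values of $f$ and always accepts if $f\in C$. It has \emph{soundness} $\sigma$ if it rejects every $f$ with probability at least $\sigma\,\delta(f,C)$. The \emph{query complexity} $Q(W,r)$ is the least $q$ for which $\Cox r$ has a $q$-query test with soundness $1/2$.
\end{definition}

Repeating a test of soundness $\sigma$ shows that $Q(W,r)\le q\lceil1/\sigma\rceil$.

The \emph{Coxeter number} of an irreducible system is the order of the product of all its generators. It equals $n$, $2n$, $2n-2$, and $n$ in types $A_{n-1}$, $B_n$, $D_n$, and $I_2(n)$, respectively. For a general system, $h=h(W)$ denotes the largest Coxeter number of an irreducible component. Our first result is a test whose cost does not depend on the rank:

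\begin{theorem}\label{thm:upper}
There is an absolute constant $K$ such that every code $\Cox r$, $1\le r<m$, has a test with soundness $h^{-Kr}$ that evaluates a single parity check of weight at most $h^{r+1}$. In particular,
$$
Q(W,r)\le h^{O(r)}.
$$
\end{theorem}

Since $h(\ZZ_2^m)=2$, this extends the bound $2^{O(r)}$ for RM codes. The dependence on $h$ is necessary, even for a much weaker notion of testing:

\begin{theorem}\label{thm:lower}
For every $r\ge1$ there is an $\varepsilon_r>0$ such that the following holds for $W$ of type $A_{n-1}$, $B_n$, or $D_n$, with $n$ sufficiently large. Suppose that a randomized, possibly adaptive, algorithm accepts every word of $\Cox r$ with probability at least $2/3$, and rejects every $f$ with $\delta(f,\Cox r)\ge\varepsilon_r$ with probability at least $2/3$. Then the number of its queries is
$$
\Omega_r\big((n/\log^5n)^{\lceil r/2\rceil}\big).
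$$
\end{theorem}

For these groups, therefore, $Q(W,r)=h^{\Theta(r)}$ when $n$ is large in terms of $r$. Together with a short argument for dihedral groups, the two theorems give a classification:

\begin{corollary}\label{cor:dichotomy}
Fix $r\ge1$. The query complexity $Q(W,r)$ is bounded on a family of finite Coxeter systems of rank greater than $r$ if and only if $h(W)$ is bounded on that family.
\end{corollary}

Lastly, the exponent in Theorem~\ref{thm:lower} is exact for the first-order code of the symmetric group:

\begin{theorem}\label{thm:first}
$Q(A_{n-1},1)=n^{1+o(1)}$.
\end{theorem}

\begin{remark}
For large $m$ the dual of $\Cox r$ has distance $2^{r+1}$ \cite{CB}. Applying Theorem~\ref{thm:lower} to repetitions of the minimum-weight test shows that its soundness in types $A$, $B$, $D$ is $O_r((\log^5n/n)^{\lceil r/2\rceil})$. The same holds for any test with a bounded number of queries. This happens although $W$ acts transitively on the coordinates and the dual is spanned by words of weight $O_r(1)$. For earlier examples of symmetric LDPC codes that are not locally testable, see \cite{BMSS}. \hfill$\lhd$
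\end{remark}

Theorem~\ref{thm:upper} rests on a Taylor formula for functions on $W$, whose remainder is a short sum of parity checks (Section~\ref{sec:taylor}). Its use follows the method of random cones of Gromov \cite{Gro} and Lubotzky, Meshulam, and Mozes \cite{LMM}. The boundary identity behind it is akin to the maps between color codes and toric codes \cite{KD}. In Section~\ref{sec:upper} we combine the formula with the RM test to handle any number of components at once.

Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. It comes from an isoperimetric estimate for cycles covered by a few maximal chains of the Boolean lattice. Theorem~\ref{thm:first} is proved in Section~\ref{sec:first}.

\section{Coxeter Group Preliminaries}

We say that $f\in\FF W$ \emph{depends only on} $I\subseteq S$ if $f(ys)=f(y)$ for all $y\in W$ and $s\in S\setminus I$. Then $\Cox r$ is the span of the functions that depend only on a set of at most $r$ generators. We use this description for all $r\ge-1$. It makes the following facts from \cite{CB} immediate.

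\begin{lemma}\label{lem:facts}
Let $f\in\Cox r$ and $g\in\Cox{r'}$. Then $fg\in\Cox{r+r'}$. For $z\in W$ and $J\subseteq S$, the translate $f_z(y):=f(zy)$ lies in $\Cox r$, and its restriction to $\std J$ lies in $\mathsf C_{\std J}(r)$. The sum of $f$ over any standard coset of rank $r+1$ is zero.
\end{lemma}

The next facts can be read off the classification; see \cite[Chs.~2--3]{Hum}.

\begin{lemma}\label{lem:numbers}
An irreducible system of rank $m$ and Coxeter number $h$ has $m+1\le h$ and contains $mh/2$ reflections. For every finite system and $J\subseteq S$, we have $h(\std J)\le h(W)$ and $|\std J|\le h(W)^{|J|}$. In each rank there are at most $h$ irreducible types with Coxeter number at most $h$.
\end{lemma}

We also need the action of $W$ on $\RR^m$ as a reflection group \cite[Sec.~1.15]{Hum}. Let $v_s$, $s\in S$, span the edges of the fundamental chamber, with $v_s$ fixed by $\std{S\setminus s}$. The \emph{face} of a standard coset $R=w\std J$ is
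$$
F_R=\Big\{\sum_{s\notin J}t_s\,wv_s\ \Big|\ t_s>0\Big\}.
$$
The faces partition $\RR^m$, and the closure of $F_R$ is the union of the $F_{R'}$ with $R'\supseteq R$. The linear span of $F_R$ is called a \emph{flat}. It has codimension $|J|$ and is an intersection of $|J|$ reflecting hyperplanes.

\section{A Taylor Formula}\label{sec:taylor}

In this section we write any $f\in\FF W$ as $D_0f+\dots+D_rf+E_{r+1}f$, where $D_jf$ is a codeword of order $j$ and each value of the remainder $E_{r+1}f$ is a sum of few parity checks.

\begin{theorem}[\sc Taylor formula]\label{thm:taylor}
Let $(W,S)$ be irreducible. There are linear operators $D_j,E_j$ on $\FF W$, $j\ge0$, with the following properties.
\begin{enumerate}
\item $E_0$ is the identity, $D_0f$ is the constant $f(1)$, and $E_j=D_j+E_{j+1}$.
\item $D_jf\in\Cox j$ for all $f$.
\item For $j\ge1$ and $y\in W$ there is a collection $\mcM_j(y)$ of at most $h^{3j}$ standard cosets of rank $j$ such that each of the functionals $f\mapsto D_jf(y)$ and $f\mapsto E_jf(y)$ is a sum of functionals $f\mapsto f\cdot\one_R$ with $R\in\mcM_j(y)$.
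\end{enumerate}
\end{theorem}

The proof uses three kinds of marked points in $\RR^m$: a base point $o=\sum_sv_s$, a point $b_y=y\sum_sv_s$ for each $y\in W$, and a point $u_R=wv_s$ for each coset $R=w\std{S\setminus s}$. For $I\subseteq S$ put
$$
U_I(y)=\{u_{y\std{S\setminus s}}\mid s\in I\}.
$$
As a function of $y$, this set depends only on $I$. If $I\ne\emptyset$, every point of $\conv(\{b_y\}\cup U_I(y))$ is a nonnegative combination of the vectors $yv_s$ in which some $s\in I$ has a positive coefficient. Hence
\begin{equation}\label{eq:miss}
\conv(\{b_y\}\cup U_I(y))\cap\overline{F_R}=\emptyset\quad\text{for all cosets $R$ of $\std I$, $I\neq\emptyset$.}
\end{equation}

Now perturb all the marked points slightly and independently. This preserves \eqref{eq:miss} and the inclusions $o\in F_{\{1\}}$, $b_y\in F_{\{y\}}$. It also makes the points \emph{generic}: for $j\le m$, the affine hull of any $j+1$ of them has dimension $j$ and meets each flat of codimension $k$ in dimension $j-k$, the intersection being empty if $k>j$.

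For $J\subseteq S$ and a set $\tau$ of $|J|+1$ marked points, define
$$
\crs_J(\tau)=\sum\{\one_R\mid R\text{ is a coset of }\std J,\ F_R\cap\conv\tau\ne\emptyset\}\in\FF W.
$$

\begin{lemma}\label{lem:boundary}
If $I\subsetneq S$ and $\tau$ is a set of $|I|+2$ marked points, then
$$
\sum_{p\in\tau}\crs_I(\tau\setminus p)=\sum_{s\notin I}\crs_{I\cup s}(\tau).
$$
\end{lemma}
\begin{proof}
Let $R=w\std I$. The affine hull of $\tau$ meets the span of $F_R$ in a line. On this line, the bounded set $P=\conv\tau\cap\overline{F_R}$ is defined by the nonnegativity of the barycentric coordinates, indexed by $p\in\tau$, and of the coordinates $t_s$, $s\notin I$. By genericity, none of these functions vanishes on the whole line, and no two vanish at the same point. So either $P$ is empty, or it is a segment and exactly two of the functions have a zero on it, one at each end.

The coordinate of $p$ has a zero on $P$ exactly when $R$ occurs in $\crs_I(\tau\setminus p)$. The coordinate $t_s$ has a zero on $P$ exactly when $w\std{I\cup s}$ occurs in $\crs_{I\cup s}(\tau)$. Thus the total number of these occurrences is even. Multiply it by $\one_R$ and sum over $R$. The lemma follows because each coset of $\std{I\cup s}$ is a disjoint union of cosets of $\std I$.
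\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
For $I\subsetneq S$ put
$$
\lambda_I(y)=\crs_I(\{o\}\cup U_I(y)),\qquad
\rho_I(y)=\sum_{s\notin I}\crs_{I\cup s}(\{o,b_y\}\cup U_I(y)).
$$
For $0\le j<m$ define
$$
D_jf(y)=\sum_{|I|=j}f\cdot\lambda_I(y),\qquad E_{j+1}f(y)=\sum_{|I|=j}f\cdot\rho_I(y).
$$
Let $E_0$ be the identity, $D_m=E_m$, and $D_j=E_j=0$ for $j>m$. Property (2) holds because $\lambda_I$ depends only on $I$ and $\Cox m=\FF W$.

By Lemma~\ref{lem:boundary},
$$
\rho_I(y)=\crs_I(\{b_y\}\cup U_I(y))+\lambda_I(y)+\sum_{s\in I}\crs_I(\{o,b_y\}\cup U_{I\setminus s}(y)).
$$
For $I=\emptyset$ this reads $\rho_\emptyset(y)=\one_{\{y\}}+\one_{\{1\}}$, which gives $E_1=E_0+D_0$. For $I\ne\emptyset$ the first term vanishes by \eqref{eq:miss}. Summed over all $I$ of size $j$, the last term becomes $\sum_{|I'|=j-1}\rho_{I'}(y)$. This proves (1).

A generic $j$-simplex meets each flat of codimension $j$ in at most one point, so it meets at most $\binom{mh/2}{j}$ faces of codimension $j$. The definitions of $D_jf(y)$ and $E_jf(y)$ involve at most $\binom mj+\binom m{j-1}=\binom{m+1}j$ such simplices. Now (3) follows from Lemma~\ref{lem:numbers}.
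\end{proof}

The formula already gives a test in the irreducible case.

\begin{corollary}\label{cor:coset}
If $(W,S)$ is irreducible and $r<m$, then checking the parity of $f$ on $w\std J$, for uniformly random $w$ and $J$ with $|J|=r+1$, is a test for $\Cox r$ with soundness $h^{-4(r+1)}$.
\end{corollary}
\begin{proof}
For every $z$ we have $f_z+E_{r+1}f_z\in\Cox r$, so $\delta(f,\Cox r)\le\Pr_{z,y}[E_{r+1}f_z(y)=1]$. This event requires $f$ to have odd sum on $zR$ for some $R\in\mcM_{r+1}(y)$. Each $zR$ is a uniformly random coset of its subgroup, and there are at most $h^{r+1}$ choices of $J$. A union bound completes the proof.
\end{proof}

\section{A Test for Every Coxeter Code}\label{sec:upper}

Let $W=W_1\times\dots\times W_\mu$ with irreducible factors. A standard coset of rank $r+1$ varies in at most $r+1$ of them, so the test of Corollary~\ref{cor:coset} deteriorates as $\mu$ grows. We replace it with two tests that move many factors together.

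\subsection{Sums of juntas}
For a product of finite sets $\Omega=\Omega_1\times\dots\times\Omega_\mu$, let $\mcJ_r$ be the span of the $\FF$-valued functions that depend on at most $r$ coordinates. For $\Omega=W$ we have $\Cox r\subseteq\mcJ_r$. If $\mu\le r$, then $\mcJ_r$ contains all functions and the following test is omitted.

\medskip\noindent\textbf{Test A.} Choose $x,y\in\Omega$ uniformly. For $K\subseteq[\mu]$, let $f_{x,y}(K)$ be the value of $f$ at the point that agrees with $y$ on $K$ and with $x$ elsewhere. View $f_{x,y}$ as a function on $\FF^\mu$, and accept if it sums to zero on a uniformly random affine subspace of dimension $r+1$.
\medskip

\begin{proposition}\label{prop:junta}
Test A is a test for $\mcJ_r$ with soundness $2^{-O(r)}$.
\end{proposition}

For $r=1$ this is due to Dinur and Golubev \cite{DG}, whose plan we follow. Tests for all $r$, with constants that depend on the sizes $|\Omega_i|$, appear in \cite{ASS}. We need a version for product spaces of the agreement theorem of Dinur, Filmus, and Harsha \cite{DFH}, and we include a proof.

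\begin{lemma}\label{lem:agree}
Let $a_T\colon\Omega\to\FF$ be given for all $T\subseteq[\mu]$ with $|T|\le r$. Choose $K\subseteq[\mu]$ and $y\in\Omega$ uniformly, and obtain $y'$ from $y$ by resampling the coordinates outside $K$. Let $\eta$ be the probability that $a_T(y)\ne a_T(y')$ for some $T\subseteq K$. Then there are functions $g_T$ of the coordinates in $T$ such that
$$
\Pr_y[a_T(y)\ne g_T(y)\text{ for some }T]\le2^{3r+4}\eta .
$$
\end{lemma}
\begin{proof}
Let $\beta\colon\Omega\to[0,1]$ have Efron--Stein decomposition $\beta=\sum_U\beta^U$ \cite[Sec.~8.3]{OD}. Its terms are orthogonal and $\EE[\beta\mid y|_T]=\sum_{U\subseteq T}\beta^U(y)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:max}
\EE_y\max_{|T|\le r}\EE[\beta\mid y|_T]^2\le2^r\,\EE\sum_U(\beta^U)^2\le2^r\,\EE\beta.
\end{equation}

Let $\beta_K(y)$ be the probability of the event defining $\eta$, given $K$ and $y$. Put
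$$
M_K(y)=\max_{T\subseteq K,\,|T|\le r}\EE[\beta_K\mid y|_{T\cup K^c}],\qquad
\Theta(y)=\EE_K[\beta_K(y)+M_K(y)].
$$
Applying \eqref{eq:max} with the coordinates outside $K$ fixed gives $\EE M_K^2\le2^r\EE\beta_K$. Hence $\EE\Theta^2\le2^{r+2}\eta$.

Let $g_T(y)$ be a most frequent value of $a_T$ on the points that agree with $y$ on $T$, and suppose that $a_T(y)\ne g_T(y)$. Choose $K$ uniformly among the supersets of $T$. The set $K'=T\cup K^c$ has the same distribution. Resample $y$ outside $K$, and then resample the result outside $K'$. The final point is uniform among those that agree with $y$ on $T$, so $a_T$ changes with probability at least $1/2$.

The first step changes $a_T$ with probability at most $\beta_K(y)$. Since $K=T\cup(K')^c$, the second does so with probability at most $M_{K'}(y)$. A uniform set contains $T$ with probability at least $2^{-r}$, and so $2^r\Theta(y)\ge1/2$. This condition does not involve $T$. By Markov's inequality it has probability at most $4^{r+1}2^{r+2}\eta$.
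\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:junta}]
If $f\in\mcJ_r$, then $f_{x,y}\in RM(r,\mu)$ and the test accepts. In general, let $\eta$ be the rejection probability. By \cite[Thm.~1]{BKSSZ}, a function at relative distance $\delta$ from $RM(r,\mu)$ has odd sum on a random affine subspace of dimension $r+1$ with probability at least $\min(2^r\delta,\epsilon_1)$, where $\epsilon_1>0$ is an absolute constant. Thus $\EE\,\delta(f_{x,y},RM(r,\mu))=O(\eta)$.

If $f_{x,y}$ is at distance less than $2^{-r-1}$ from a polynomial of degree at most $r$, this polynomial $P_{x,y}$ is unique, and we let $Z_{x,y}\subseteq\FF^\mu$ be the set where the two differ. Otherwise let $P_{x,y}=0$ and $Z_{x,y}=\FF^\mu$. The expected density of $Z_{x,y}$ is some $\eta_1=O(2^r\eta)$. Exchanging $x_i$ and $y_i$ translates $Z_{x,y}$ by the $i$th basis vector. Hence every fixed point of $\FF^\mu$ lies in $Z_{x,y}$ with probability $\eta_1$.

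Let $a_T(y)$ be the coefficient in $P_{x,y}$ of the monomial with support $T$. Evaluating at the all-ones point shows that $f(y)=\sum_Ta_T(y)$, except with probability at most $\eta_1$.

Now take $K,y,y'$ as in Lemma~\ref{lem:agree}. The functions $f_{x,y}$ and $f_{x,y'}$ coincide on the subcube of subsets of $K$. Except with probability at most $2^{r+2}\eta_1$, both $Z_{x,y}$ and $Z_{x,y'}$ have density less than $2^{-r-1}$ in this subcube. In that case $P_{x,y}$ and $P_{x,y'}$ coincide on it, so $a_T(y)=a_T(y')$ for all $T\subseteq K$. Apply Lemma~\ref{lem:agree} for each $x$, note that $\sum_Tg_T\in\mcJ_r$, and average over $x$. We obtain $\delta(f,\mcJ_r)\le(1+2^{4r+6})\eta_1$.
\end{proof}

\subsection{Diagonal cosets}
A \emph{pattern} is a sequence $(\Gamma_1,\dots,\Gamma_t)$ of isomorphism types of finite Coxeter systems, with $h(\Gamma_\ell)\le h$ and with positive ranks that add up to $r+1$. By listing the irreducible components in order, we see from Lemma~\ref{lem:numbers} that there are at most $4^rh^{r+1}$ patterns. A superscript $i$ refers to the objects of Theorem~\ref{thm:taylor} for $W_i$.

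\medskip\noindent\textbf{Test B.}
\begin{enumerate}
\item Choose $z,y\in W$ and a pattern uniformly. Let $\Gamma=\Gamma_1\times\dots\times\Gamma_t$.
\item Each $i\in[\mu]$ independently makes a \emph{proposal}. It chooses $j\ge1$ with probability $2^{-j}$, then a uniform coset $w_i\std{J_i}\in\mcM^i_j(y_i)$, and then a uniform index $\ell(i)$ among those for which $\Gamma_{\ell(i)}$ has the type of $\std{J_i}$. Fix an isomorphism of Coxeter systems $\iota_i\colon\Gamma_{\ell(i)}\to\std{J_i}$. If one of these choices is impossible, $i$ has no proposal.
\item Each $i$ independently chooses a uniform \emph{state} in $\{0,1,2\}$. Define $\phi\colon\Gamma\to W$ by letting $\phi(u)_i$ be $1$, $y_i$, or $w_i\iota_i(u_{\ell(i)})$, according to the state. If $i$ has no proposal, state $2$ acts as state $0$.
\item Accept if $\sum_{u\in\Gamma}f(z\phi(u))=0$.
\end{enumerate}
\medskip

The test makes $|\Gamma|\le h^{r+1}$ queries, each uniformly distributed on $W$.

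\begin{proposition}\label{prop:diag}
Test B accepts every word of $\Cox r$. It rejects every $f\in\mcJ_r$ with probability at least $(66h^4)^{-(r+1)}\delta(f,\Cox r)$.
\end{proposition}
\begin{proof}
Multiplying $u$ on the right by a generator of $\Gamma$ multiplies $\phi(u)$ on the right by a product of generators of $W$. The $r+1$ generators of $\Gamma$ give pairwise disjoint subsets of $S$ in this way. If $f$ depends only on $I$ and $|I|\le r$, one of these subsets misses $I$, and the terms of the sum cancel in pairs. This proves the first claim.

Let $f\in\mcJ_r$, and identify $\FF W$ with $\bigotimes_i\FF W_i$. For $0\le k\le\mu$ put
$$
\Pi_k=\sum_{j_1+\dots+j_k\le r}D^1_{j_1}\otimes\dots\otimes D^k_{j_k}\otimes\mathrm{id}.
$$
Then $\Pi_0=\mathrm{id}$, and $\Pi_\mu f_z\in\Cox r$ by Lemma~\ref{lem:facts}. Theorem~\ref{thm:taylor}(1) gives
\begin{equation}\label{eq:tele}
\Pi_{k-1}+\Pi_k=\sum_{\substack{j_1+\dots+j_k=r+1\\ j_k\ge1}}D^1_{j_1}\otimes\dots\otimes D^{k-1}_{j_{k-1}}\otimes E^k_{j_k}\otimes\mathrm{id}.
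\end{equation}

With probability at least $\delta(f,\Cox r)$ we have $f_z(y)\ne\Pi_\mu f_z(y)$. Fix such $z$ and $y$. For some $k$, one of the terms in \eqref{eq:tele}, applied to $f_z$, is nonzero at $y$. Expand it by Theorem~\ref{thm:taylor}(3). We obtain a set $\Lambda\subseteq[\mu]$ and cosets $R_i\in\mcM^i_{j_i}(y_i)$, $i\in\Lambda$, with $\sum_{i\in\Lambda}j_i=r+1$, such that $f_z$ has odd sum on a set
\begin{equation}\label{eq:box}
\prod_{i\in\Lambda}R_i\times\prod_{i\notin\Lambda}\{x_i\},\qquad x_i\in\{1,y_i\}.
\end{equation}

With probability at least $(4h)^{-(r+1)}$, the pattern is the list of the types of the $R_i$. Given this, every $i\in\Lambda$ proposes $R_i$ with probability at least $(2h^3)^{-(r+1)}$. Given both, $\ell$ maps $\Lambda$ bijectively onto $[t]$ with probability $\prod n_\alpha!/n_\alpha^{n_\alpha}\ge e^{-(r+1)}$, where the $n_\alpha$ are the multiplicities of the types in the pattern.

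Suppose that all this happens, and fix all the proposals. The sum computed by the test is then a function $\Psi$ of the state vector in $\{0,1,2\}^\mu$. It is nonzero, because for some state vector $\phi$ is a bijection onto \eqref{eq:box}. Since $f\in\mcJ_r$, it is a sum of functions of at most $r$ coordinates.

Expand $\Psi$ in the basis of products of indicators of the states $1$ and $2$, and take a term whose set $T$ of coordinates is maximal. Then $|T|\le r$, and this term survives any fixing of the states outside $T$. Hence $\Psi\ne0$ with probability at least $3^{-r}$. It remains to note that $24e<66$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Run one of the two tests at random. Let $\eta_A,\eta_B$ be their rejection probabilities on $f$, and let $f'\in\mcJ_r$ be closest to $f$. By Proposition~\ref{prop:junta}, the distance $\delta'$ between $f$ and $f'$ is at most $2^{O(r)}\eta_A$. Test B rejects $f'$ with probability at most $\eta_B+h^{r+1}\delta'$. By Proposition~\ref{prop:diag} and $h\ge2$,
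$$
\delta(f,\Cox r)\le\delta'+(66h^4)^{r+1}(\eta_B+h^{r+1}\delta')\le h^{O(r)}(\eta_A+\eta_B),
$$
as required.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Until Section~\ref{sec:dihedral}, $W$ has type $A_{n-1}$, $B_n$, or $D_n$. An element $y$ is an ordering of the letters $1,\dots,n$, with signs in types $B$ and $D$. Right multiplication by $s_k$, $k<n$, exchanges positions $k$ and $k+1$. The remaining generator, if there is one, affects only the last two positions. Let $y[k]$ be the set of the first $k$ letters, without signs. For $1\le k\le n-2$ it depends only on $s_k$.

\subsection{The hard words}
For an ordered pair $p=(a,b)$ of distinct letters and sets $A,B\subseteq[n]$, let $\omega_p(A,B)\in\FF$ be $1$ if $a\in A\cap B$ and $b\in A\triangle B$, and $0$ otherwise. This is symmetric in $A$ and $B$. Write $e_k(y)=\{y[k],y[k+1]\}$, and define
$$
H_p(y)=\sum_{k=0}^{n-3}\omega_p(e_k(y)).
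$$
Thus $H_p\in\Cox2$, and $H_p(y)=1$ exactly when $a$ precedes $b$ and $b\in y[n-2]$.

Let $c=\lceil r/2\rceil$ and $d=2\lfloor(n-2)/(2c+2)\rfloor$. If $r=2c-1$, let $\chi=1$. If $r=2c$, let $\chi\in\Cox1$ be the indicator of the event $1\in y[d/2]$. For a sequence $\mathbf p$ of pairs $p_i=(a_i,b_i)$, $1\le i\le c$, put
$$
f_{\mathbf p}=\chi\,H_{p_1}\cdots H_{p_c}.
$$

\begin{lemma}\label{lem:far}
There is an $\varepsilon_r>0$ such that $\delta(f_{\mathbf p},\Cox r)\ge\varepsilon_r$ whenever $n$ is large and the letters $1,a_1,b_1,\dots,a_c,b_c$ are distinct.
\end{lemma}
\begin{proof}
Cut the first $(c+1)d$ positions into consecutive blocks $P_0,\dots,P_c$ of length $d$. Permutations within the blocks form a standard subgroup $\Sym(d)^{c+1}$. Its cosets on which $1$ lies in $P_0$ and $a_i,b_i$ lie in $P_i$ cover a fraction $\Omega_r(1)$ of $W$. By Lemma~\ref{lem:facts}, it suffices to bound the distance on one such coset.

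For each block $P_i$, $i\ge1$, we construct six random orderings of its letters. Choose uniformly an integer $k\in[d/3,2d/3]$, a third letter $t\ne a_i,b_i$, and a set $A$ of $k-1$ further letters. Let $A'$ consist of the remaining letters. For each $x\in\{a_i,b_i,t\}$ choose a uniform ordering $\alpha_x$ of $A\cup\{x\}$ and a uniform ordering $\alpha'_x$ of $A'\cup\{x\}$. Each arrangement $(x,x',x'')$ of $a_i,b_i,t$ gives the ordering
$$
\alpha_x\;x'\;\alpha'_{x''}.
$$

Its prefix sets of size at most $k$ are determined by $x$, and the larger ones by $x''$. So a function that depends on at most one generator sums to zero over the six orderings. On the other hand, $a_i$ precedes $b_i$ in exactly three of them.

Each of the six has density $O(1)$ with respect to the uniform distribution. If $x'=t$, then given $k$ it is uniform subject to $a_i$ and $b_i$ lying on prescribed sides of position $k+1$. Otherwise one of $a_i,b_i$ is at position $k+1$, which is uniform among $\Omega(d)$ values, and the ordering is uniform subject to this and to the other letter lying on a prescribed side.

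In $P_0$ take one uniform ordering if $r$ is odd. If $r$ is even, take two, uniform subject to $\chi=1$ and $\chi=0$, respectively. Making the choices independently in the blocks and combining them in all ways gives at most $2\cdot6^c$ random points, each of density $O_r(1)$. The sum of $f_{\mathbf p}$ over them is $1$.

A set of at most $r$ generators either has at most one generator in some $P_i$ with $i\ge1$, or else $r=2c$ and it has none in $P_0$. So every codeword sums to zero over these points, and must differ from $f_{\mathbf p}$ at one of them. Taking expectations proves the lemma.
\end{proof}

\subsection{Cycles covered by few chains}
For a closed sequence of sets $Z=(A_0,\dots,A_\ell=A_0)$, let $\omega_p(Z)=\sum_i\omega_p(A_i,A_{i+1})$. Say that a family of sets \emph{splits} a letter if some of its members contain the letter and some do not. Then
\begin{equation}\label{eq:split}
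\omega_{(a,b)}(Z)=1\quad\Longrightarrow\quad Z\text{ splits both $a$ and $b$}.
\end{equation}
Indeed, all terms vanish if $b$ is not split or if no set contains $a$. If all sets contain $a$, the sum counts the changes in the membership of $b$, and their number is even.

For $\Phi\subseteq W$, let $G_\Phi$ be the graph with edges $e_k(y)$, where $y\in\Phi$ and $0\le k\le n-3$. We will show that its cycles have $\omega_p(Z)=1$ for few pairs $p$. A cycle of length $\ell$ may account for about $\ell^2$ pairs, so counting cycles one at a time is too wasteful. We instead round the vertices at every scale, so that nearby cycles share their pairs. The rounding is a sparse partition in the sense of \cite{Fil}, obtained from the exponential shifts of \cite{MPX}.

\begin{lemma}\label{lem:round}
Let $\mcV$ be a metric space with $N\ge2$ points, and let $s>0$. There is a map $X\colon\mcV\to\mcV$ that moves each point by $O(s\log N)$ and takes $O(\log N)$ values on each ball of radius $s$.
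\end{lemma}
\begin{proof}
Let $\xi_B$, $B\in\mcV$, be independent exponential variables of mean $s$. Let $X(A)$ be the point $B$ that maximizes the score $\xi_B-\mathrm{dist}(A,B)$. No point moves by more than $\max_B\xi_B$.

Every value of $X$ on the ball of radius $s$ around $A$ has a score at $A$ within $2s$ of the maximum. Condition on the $(t+1)$st largest score and on which points have the top $t$ scores. By memorylessness, each of these $t$ scores exceeds the $(t+1)$st by more than $2s$ with probability at least $e^{-2}$, independently. So $X$ takes more than $t$ values on the ball with probability at most $(1-e^{-2})^t$. A union bound gives both properties with positive probability.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $1\le|\Phi|\le n^r$. There are real weights $w_p(e)\ge0$ on the edges of $G_\Phi$ such that:
\begin{enumerate}
\item every simple cycle $Z$ of $G_\Phi$ with $\omega_p(Z)=1$ satisfies $\sum_{e\in Z}w_p(e)\ge1$;
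\item for every $y\in\Phi$, the numbers $w_p(y):=\max_kw_p(e_k(y))$ satisfy $\sum_pw_p(y)=O_r(n\log^5n)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Give the vertex set $\mcV$ of $G_\Phi$ the Hamming metric $|A\triangle B|$. Note that $\log|\mcV|=O_r(\log n)$. Let $X_0$ be the identity, and for $j\ge1$ let $X_j$ be given by Lemma~\ref{lem:round} with $s=2^{j+1}$.

For an edge $e$ and $j\ge1$, let $\mcN_j(e)$ be the set of vertices within distance $2^j$ of an end of $e$. Let $L_j(e)$ be the set of letters split by the family
$$
e\cup X_j(\mcN_j(e))\cup X_{j+1}(\mcN_j(e)).
$$
For $p=(a,b)$ define
$$
w_p(e)=\sum_{j=1}^{\lceil\log_2n\rceil}2^{1-j}\,\one[a,b\in L_j(e)].
$$

(1) Let $Z$ have length $\ell$, and put $j^*=\min(\lfloor\log_2\ell\rfloor,\lceil\log_2n\rceil)$. Then $2^{j^*}\le\ell$, and $Z$ has diameter at most $\min(\ell/2,n)\le2^{j^*}$. If $\omega_p(X_{j^*}Z)=1$, then by \eqref{eq:split} we have $a,b\in L_{j^*}(e)$ for all $\ell$ edges of $Z$, and the claim follows.

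Otherwise $\omega_p(X_jZ)+\omega_p(X_{j+1}Z)=1$ for some $0\le j<j^*$. The left side is the sum, over the edges $\{A,A'\}$ of $Z$, of the values of $\omega_p$ on the quadrilaterals
$$
X_j(A),\ X_j(A'),\ X_{j+1}(A'),\ X_{j+1}(A),
$$
since each side $\{X_j(A),X_{j+1}(A)\}$ occurs twice. By \eqref{eq:split}, the quadrilateral of some edge $e_0$ splits $a$ and $b$. If $j=0$, then $a,b\in L_1(e_0)$ and $w_p(e_0)\ge1$. If $j\ge1$, consider the $2^j$ consecutive edges $e$ of $Z$ that begin with $e_0$. Each has both ends of $e_0$ in $\mcN_j(e)$, and hence has $w_p(e)\ge2^{1-j}$.

(2) Fix $j$, and cut the edges $e_k(y)$ into $O(n/2^j)$ runs of at most $2^j$ consecutive edges. Consider a run that starts at a vertex $A$. For all its edges, $\mcN_j(e)$ lies in the ball of radius $2^{j+1}$ around $A$. On this ball $X_j$ and $X_{j+1}$ take $O_r(\log n)$ values, each within distance $O_r(2^j\log n)$ of $A$.

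A letter in $L_j(e)$ either is added during the run or lies in $A\triangle B$ for one of these values $B$. Hence the union of the sets $L_j(e)$ over the run has $O_r(2^j\log^2n)$ letters. The contribution of $j$ to $\sum_pw_p(y)$ is therefore at most
$$
2^{1-j}\cdot O(n/2^j)\cdot O_r(4^j\log^4n)=O_r(n\log^4n).
$$
Summing over $j$ proves the claim.
\end{proof}

The multiplication property extends this estimate to products of the functions $H_p$.

\begin{lemma}\label{lem:tensor}
Let $t\ge0$ and $\varphi\subseteq\Phi$. Suppose that $\one_\varphi\in\Cox{2t-1}^\perp$ and that $H_{p_1}\cdots H_{p_t}$ has odd sum on $\varphi$. Then
$$
\sum_{y\in\varphi}\prod_{i=1}^tw_{p_i}(y)\ge1.
$$
\end{lemma}
\begin{proof}
We use induction on $t$. For $t=0$ the claim says that a set of odd size is nonempty. For $t\ge1$, let $g=H_{p_1}\cdots H_{p_{t-1}}\in\Cox{2t-2}$. There is a $k$ such that
$$
\sum_{y\in\varphi}g(y)\,\omega_{p_t}(e_k(y))=1.
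$$
Partition $\varphi$ into the sets $\varphi_e=\{y\in\varphi\mid e_k(y)=e\}$, and let $\mathcal E$ be the set of edges $e$ for which $g$ has odd sum on $\varphi_e$. Then $\sum_{e\in\mathcal E}\omega_{p_t}(e)=1$.

Let $A$ be a vertex of size $k$ or $k+1$. Modulo $2$, its degree in $\mathcal E$ is the sum over $\varphi$ of $g(y)\one[y[|A|]=A]$. This function lies in $\Cox{2t-1}$, so the degree is even. Thus $\mathcal E$ is an edge-disjoint union of simple cycles, one of which has $\omega_{p_t}=1$. By Proposition~\ref{prop:weights}, $\sum_{e\in\mathcal E}w_{p_t}(e)\ge1$.

The indicator of the event $e_k(y)=e$ lies in $\Cox2$, so $\one_{\varphi_e}\in\Cox{2t-3}^\perp$. The induction hypothesis therefore applies to $\varphi_e$ for each $e\in\mathcal E$, and
$$
\sum_{y\in\varphi}\prod_{i\le t}w_{p_i}(y)\ge\sum_{e\in\mathcal E}w_{p_t}(e)\sum_{y\in\varphi_e}\prod_{i<t}w_{p_i}(y)\ge1,
$$
completing the proof.
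\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let the algorithm make $q$ queries. We may assume that $q\le n^r$. Choose $p_1,\dots,p_c$ independently and uniformly, and fix a set $\Phi\subseteq W$ of size at most $q$.

Suppose that no codeword agrees with $f_{\mathbf p}$ on $\Phi$. By linear algebra, $f_{\mathbf p}$ has odd sum on some $\varphi'\subseteq\Phi$ with $\one_{\varphi'}\in\Cox r^\perp$. The set $\varphi=\{y\in\varphi'\mid\chi(y)=1\}$ satisfies the hypotheses of Lemma~\ref{lem:tensor} with $t=c$, so $\sum_{y\in\Phi}\prod_iw_{p_i}(y)\ge1$. The weights were constructed from $\Phi$ alone. By independence, Proposition~\ref{prop:weights}(2), and Markov's inequality, this event has probability at most
$$
\gamma=O_r\big(q\,(\log^5n/n)^c\big).
$$

We finish with the standard argument for linear properties \cite{BHR}. Let $g$ be a uniformly random codeword, and fix the coins of the algorithm, so that it becomes a decision tree. Consider a leaf whose path queries $\Phi$. If some codeword agrees with $f_{\mathbf p}$ on $\Phi$, then $g$ and $f_{\mathbf p}+g$ reach this leaf with the same probability. Summing over the accepting leaves and averaging over the coins, we get
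$$
\Pr[f_{\mathbf p}+g\text{ is accepted}]\ge(1-\gamma)\Pr[g\text{ is accepted}].
$$
The hypothesis of Lemma~\ref{lem:far} holds with probability $1-O_r(1/n)$, so the left side is at most $1/3+o(1)$. Since $g$ is accepted with probability at least $2/3$, we conclude that $\gamma\ge1/3$ for large $n$.
\end{proof}

\subsection{Dihedral components}\label{sec:dihedral}

\begin{lemma}\label{lem:dihedral}
If $(W,S)$ has a component of type $I_2(n)$ and $1\le r<m$, then $Q(W,r)\ge2n$.
\end{lemma}
\begin{proof}
Let $s,t$ generate the component. Choose a set $I$ of $r-1$ other generators, and put $g=\one_{\std{S\setminus I}}\in\Cox{r-1}$. Let $f$ agree with $g$ where the dihedral coordinate is the identity, and vanish elsewhere. The support of $f$ meets $\std{I\cup\{s,t\}}$ in one point, so $f\notin\Cox r$.

A test can reject $f$ only after reading a set $\varphi$ with $\one_\varphi\in\Cox r^\perp$ on which $f$ has odd sum. For $u\in\std{s,t}$, let $\psi(u)$ be the sum of $g$ over the points of $\varphi$ with dihedral coordinate $u$. Then $\psi(1)=1$. The condition that the dihedral coordinate lies in $\{u,us\}$ depends only on $t$, so $\psi(u)=\psi(us)$. Likewise $\psi(u)=\psi(ut)$. Hence $\psi$ is identically $1$, and $|\varphi|\ge2n$.
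\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
If $h$ is bounded, apply Theorem~\ref{thm:upper}. Otherwise the family contains components $W_1$ of type $I_2(n)$, $A_{n-1}$, $B_n$, or $D_n$ with $n$ arbitrarily large. The first case is covered by Lemma~\ref{lem:dihedral}.

In the other cases, pull a function on $W_1$ back to $W$ along the projection. This sends codewords to codewords and, by Lemma~\ref{lem:facts}, does not decrease the distance from the code. So $Q(W,r)\ge Q(W_1,r)$. A test with soundness $1/2$, repeated $O(1/\varepsilon_r)$ times, satisfies the hypothesis of Theorem~\ref{thm:lower}, and hence $Q(W_1,r)$ is unbounded.
\end{proof}

\section{First-Order Codes of Type $A$}\label{sec:first}

Let $W=\Sym(n)$. The words of $\Cox1$ are the functions $\sum_kg_k(y[k])$. With $O(n)$ queries we will evaluate any subsum of these terms at a given $y$, up to a constant. We then check that the $k$th term is unchanged by shuffles that preserve $y[k]$. This requires a small supply of shuffles that serves all $k$ at once.

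\subsection{An agreement lemma}

\begin{lemma}\label{lem:mix}
Fix an integer $\nu\ge1$, and let $n$ be large. There is a family $\mcF$ of $O_\nu(n^{2/\nu})$ subsets of $S$, which is a union of $4\nu$ chains under inclusion, with the following property. For each $k$ there are $J_1,\dots,J_N\in\mcF$, with $N=O_\nu(1)$ and $s_k\notin J_i$, such that the product of independent uniform elements of $\std{J_1},\dots,\std{J_N}$ is within $1/4$ in total variation of the uniform distribution on $\std{S\setminus s_k}$.
\end{lemma}
\begin{proof}
Let $B=\lceil n^{1/\nu}\rceil$. For $1\le j\le\nu$ put $\Delta_j=\max(1,B^{j-2})$. There are two ways to cut $\ZZ$ into blocks of length $4B^j$ whose right ends are multiples of $2B^j$. For each of them, and each multiple $t\le4B^j$ of $\Delta_j$, take the standard subgroup that permutes the first $t$ positions of every block, ignoring positions outside $[n]$. As $t$ grows, these subgroups form a chain with $O(B^2)$ members. Let $\mcF$ consist of their generating sets and the mirror images of these sets.

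Fix $k$, and number the positions $k,k-1,\dots,1$ as $1,2,\dots,k$. For each $j$, use the cutting in which the original position $k$ is the $b_j$th of its block, with $b_j>2B^j$. Take $t=b_j-a_j$, where $a_j=k\bmod\Delta_j$. The corresponding set avoids $s_k$. Let $V_j$ be the action of a uniform element of this subgroup on the first $k$ positions. In the new numbering, $V_j$ is a uniform shuffle of $(a_j,\min(b_j,k)]$, together with an independent permutation of the positions beyond $b_j$. Note that $0=a_1\le a_2\le\cdots$.

Let $j^*$ be the least $j$ with $b_j\ge k$. We claim that for each $j\le j^*$, some product of $O_\nu(1)$ independent copies of the $V_i$ is within $O_\nu(1/n)$ of a uniform shuffle of $(a_j,k]$. For $j=j^*$, take $V_{j^*}$. For $j<j^*$, let $U$ be a uniform shuffle of $(a_{j+1},k]$. By downward induction, it suffices to prove that the product $U(V_jU)^{3\nu}$, with independent factors, is within $O_\nu(1/n)$ of uniform.

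Couple two runs of this process, one of them started from a uniform arrangement of $(a_j,k]$. Put $P=(a_j,a_{j+1}]$, so that $|P|/(b_j-a_j)\le1/B$. Suppose that $d$ letters lie in $P$ in the first run but not in the second. Let $\pi$ be an involution of the letters that exchanges them with the $d$ letters for which the reverse holds.

Couple $U$ so that the two arrangements are related by $\pi$ outside $P$. Then couple $V_j$ so that they are related by $\pi$ on $(a_j,b_j]$. They now differ in $P$ only where one of the $2d$ letters moved by $\pi$ has landed. The expected number of such places is at most $2d/B$, and their number bounds the next value of $d$. After $3\nu$ rounds, the runs differ in $P$ with probability at most $n(2/B)^{3\nu}=O_\nu(1/n)$. If they agree in $P$, the last $U$ makes them equal. This proves the claim.

The case $j=1$ gives a nearly uniform shuffle of the first $k$ positions. Follow it with the mirror construction for the last $n-k$ positions. Every factor acts independently on these two sets of positions, so the whole product is within $O_\nu(1/n)$ of uniform on $\Sym(k)\times\Sym(n-k)$.
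\end{proof}

\begin{lemma}\label{lem:markov}
Let $a_1,\dots,a_{n-1}\colon W\to\FF$. For $J\in\mcF$, let $\beta_J(y)$ be the probability, over uniform $u\in\std J$, that $a_k(yu)\ne a_k(y)$ for some $k$ with $s_k\notin J$. Then there are functions $g_k$ such that
$$
\Pr_y[a_k(y)\ne g_k(y[k])\text{ for some }k]=O_\nu\Big(\sum_{J\in\mcF}\EE\beta_J\Big).
$$
\end{lemma}
\begin{proof}
For $\psi\colon W\to[0,\infty)$, let $M\psi(y)$ be the largest average of $\psi$ over a coset $y\std J$ with $J\in\mcF$. Along a chain of sets $J$, these averages form a reverse martingale. Doob's $L^2$ inequality therefore gives $\EE(M\psi)^2\le16\nu\,\EE\psi^2$. Put $\beta=\max_J\beta_J$, so that $\EE\beta^2\le\sum_J\EE\beta_J$.

Let $g_k(A)$ be a most frequent value of $a_k$ on $\{y\mid y[k]=A\}$, and suppose that $a_k(y)\ne g_k(y[k])$. The walk $y,yu_1,\dots,yu_1\cdots u_N$ of Lemma~\ref{lem:mix} then changes $a_k$ with probability at least $1/4$. Its $i$th step does so with probability at most $\EE\beta(yu_1\cdots u_{i-1})\le M^{i-1}\beta(y)$. Hence
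$$
\sum_{0\le i<N_0}M^i\beta(y)\ge\frac14,
$$
where $N_0=O_\nu(1)$ bounds $N$ for all $k$. This condition does not involve $k$, and its left side has second moment $O_\nu(\EE\beta^2)$. Markov's inequality completes the proof.
\end{proof}

\subsection{The test}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
The lower bound follows from Theorem~\ref{thm:lower}. For the upper bound, fix $\nu$ and take $\mcF$ from Lemma~\ref{lem:mix}.

For each $y$, odd--even transposition sort \cite[Sec.~5.3.4]{Knu} gives a sequence $y=y^0,y^1,\dots,y^n=1$ in which $y^{t+1}$ is obtained from $y^t$ by multiplying by a set $\Sigma_t$ of pairwise commuting generators. For $x\in\FF^{n-1}$ define
$$
\tilde f_y(x)=\sum_{t=0}^{n-1}\bigg(f(y^t)+f\Big(y^t\prod_{s_k\in\Sigma_t,\ x_k=1}s_k\Big)\bigg).
$$
One value of $\tilde f_y$ costs $2n$ queries. At the all-ones vector $\mathbf e$, the sum telescopes to $f(y)+f(1)$. If $f(y)=\sum_kg_k(y[k])$ is a codeword, it telescopes separately for each $k$:
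\begin{equation}\label{eq:sketch}
\tilde f_y(x)=\sum_kx_k\big(g_k(y[k])+g_k(\{1,\dots,k\})\big).
\end{equation}

Choose uniformly $y\in W$, $J\in\mcF$, $u\in\std J$, and $x,x'\in\FF^{n-1}$. Obtain $x''$ from $x'$ by setting the coordinates $k$ with $s_k\in J$ to zero. Accept if
\begin{align*}
\tilde f_y(x)+\tilde f_y(x+x')&=\tilde f_y(x'),\\
\tilde f_y(x)+\tilde f_y(x+\mathbf e)&=f(y)+f(1),\\
\tilde f_y(x)+\tilde f_y(x+x'')&=\tilde f_{yu}(x)+\tilde f_{yu}(x+x'').
\end{align*}
This takes $O(n)$ queries, and codewords are accepted by \eqref{eq:sketch}.

Suppose that $f$ is rejected with probability $\eta$, and let $\sum_ka_k(y)x_k$ be a linear form closest to $\tilde f_y$. The first equation is the linearity test, which rejects a function with probability at least its distance from the linear forms \cite{BCHKS}. So this distance is at most $\eta$ on average over $y$.

Every argument of $\tilde f_y$ and $\tilde f_{yu}$ in the other two equations is uniformly distributed. The second equation therefore gives $f(y)=f(1)+\sum_ka_k(y)$, except with probability at most $3\eta$. The third gives $\sum_k(a_k(y)+a_k(yu))x''_k=0$, except with probability at most $5\eta$. Hence the average of $\EE\beta_J$ over $J\in\mcF$ is at most $10\eta$.

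By Lemma~\ref{lem:markov}, $f$ is within $O_\nu(n^{2/\nu}\eta)$ of a codeword $f(1)+\sum_kg_k(y[k])$. Repeating the test gives $Q(A_{n-1},1)=O_\nu(n^{1+2/\nu})$ for every $\nu$.
\end{proof}

\section{Concluding Remarks}

\subsection{The exact exponent}
For $r\ge2$, our bounds determine the exponent of $n$ in $Q(A_{n-1},r)$ only up to a constant factor. We do not know whether $\lceil r/2\rceil$ is its true value. A first case to settle is the tensor square of the first-order code, which appears inside the second-order code of $\Sym(n)\times\Sym(n)$.

\subsection{Growing order}
Theorem~\ref{thm:upper} holds uniformly in $r$, but in type $A_{n-1}$ it improves on reading the whole word only when $r$ is below a small constant multiple of $n$. Codes of constant rate have $r$ close to $n/2$, and their query complexity remains open.

\subsection{Other complexes}
The identity behind Theorem~\ref{thm:taylor} uses only that the faces form a complete simplicial fan whose rays are properly colored by $S$. The group enters when we count flats and average over translates. It would be interesting to know which other simplicial codes have a Taylor formula with a short remainder.

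\begin{thebibliography}{99}

\bibitem{AKKLR} N. Alon, T. Kaufman, M. Krivelevich, S. Litsyn, and D. Ron, \emph{Testing Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{51} (2005).

\bibitem{ASS} P. Amireddy, S. Srinivasan, and M. Sudan, \emph{Low-degree testing over grids}, Proc. RANDOM 2023, arXiv:2305.04983.

\bibitem{BGX} A. Barg, Q. R. Gashi, and T. Xu, \emph{Minimum distance and decoding of Coxeter codes}, arXiv:2607.10774.

\bibitem{BCHKS} M. Bellare, D. Coppersmith, J. H{\aa}stad, M. Kiwi, and M. Sudan, \emph{Linearity testing in characteristic two}, IEEE Trans. Inform. Theory \textbf{42} (1996).

\bibitem{BHR} E. Ben-Sasson, P. Harsha, and S. Raskhodnikova, \emph{Some 3CNF properties are hard to test}, SIAM J. Comput. \textbf{35} (2005).

\bibitem{BMSS} E. Ben-Sasson, G. Maatouk, A. Shpilka, and M. Sudan, \emph{Symmetric LDPC codes are not necessarily locally testable}, Proc. CCC 2011.

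\bibitem{BKSSZ} A. Bhattacharyya, S. Kopparty, G. Schoenebeck, M. Sudan, and D. Zuckerman, \emph{Optimal testing of Reed--Muller codes}, Proc. FOCS 2010, arXiv:0910.0641.

\bibitem{CLY} B. Chen, Z. L\"u, and L. Yu, \emph{Self-dual binary codes from small covers and simple polytopes}, Algebr. Geom. Topol. \textbf{18} (2018), 2729--2767.

\bibitem{CB} N. J. Coble and A. Barg, \emph{Coxeter codes: Extending the Reed--Muller family}, Des. Codes Cryptogr. \textbf{94} (2026), arXiv:2502.14746.

\bibitem{DFH} I. Dinur, Y. Filmus, and P. Harsha, \emph{Agreement tests on graphs and hypergraphs}, arXiv:1711.09426.

\bibitem{DG} I. Dinur and K. Golubev, \emph{Direct sum testing: The general case}, arXiv:1904.12747.

\bibitem{Fil} A. Filtser, \emph{Scattering and sparse partitions, and their applications}, arXiv:2001.04447.

\bibitem{Gro} M. Gromov, \emph{Singularities, expanders and topology of maps. Part 2}, Geom. Funct. Anal. \textbf{20} (2010).

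\bibitem{Hum} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{Knu} D. E. Knuth, \emph{The Art of Computer Programming, Vol.~3}, 2nd ed., Addison-Wesley, 1998.

\bibitem{KD} A. Kubica and N. Delfosse, \emph{Efficient color code decoders in $d\ge2$ dimensions from toric code decoders}, Quantum \textbf{7} (2023).

\bibitem{LMM} A. Lubotzky, R. Meshulam, and S. Mozes, \emph{Expansion of building-like complexes}, Groups Geom. Dyn. \textbf{10} (2016).

\bibitem{MPX} G. L. Miller, R. Peng, and S. C. Xu, \emph{Parallel graph decompositions using random shifts}, Proc. SPAA 2013.

\bibitem{OD} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.

\end{thebibliography}

\end{document}
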